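# Reverse bubbling and sharp non-uniqueness in $H^1$ for the energy-critical heat equation on $\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $u_t-\Delta u=u(e^{u^2}-1)$ on $\mathbb R^2$, we prove that every datum $u_0\in H^1$, including zero, has a continuum of solutions that are bounded in $H^1$ and smooth for $t>0$. They satisfy $\|\nabla(u(t)-u_0)\|_2^2\to4\pi$ as $t\downarrow0$. The constant is optimal, since uniqueness holds below $4\pi$. We also treat a class of related Trudinger–Moser nonlinearities.

## 1. Introduction

Consider
$$u_t-\Delta u=f(u)\quad\text{in }(0,T)\times\mathbb R^2,\qquad u(0)=u_0.\tag{1}$$
We assume throughout:

**(F)** $f\in C^\infty(\mathbb R)$, $f(0)=0$, and for some $a\in\mathbb R$ the function $f(z)-|z|^{a-1}ze^{z^2}$ has bounded derivative on $\{|z|\ge1\}$.

The case $a=1$ contains all the nonlinearities $f_m(z)=z(e^{z^2}-1)-m\chi(z)z$ of [IKNW], where $\chi$ is a cutoff equal to $1$ near $0$. Put
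$$F(z)=\int_0^zf,\qquad e(u)=\tfrac12|\nabla u|^2-F(u),\qquad E(u)=\int e(u),\qquad X=\bigcap_{1\le p<\infty}L^p(\mathbb R^2).$$
A *mild* solution is one that satisfies Duhamel's formula. A *regular* solution on $[s,T]$ is a solution in $C([s,T];L^2)\cap C((s,T];H^2)\cap C^1((s,T];L^2)$. It is bounded and smooth at each time $t>s$.

### Previous results

- Ibrahim, Jrad, Majdoub and Saanouni [IJMS] proved, for $f_0$, local existence and unconditional uniqueness in $C([0,T];H^1)$. Their preprint also states non-uniqueness on a disc for certain singular stationary data.
- Ibrahim, Kikuchi, Nakanishi and Wei [IKNW] found one mass $m_*>0$ and one singular steady state $\varphi_*\notin H^1$ from which two mild solutions in $C([0,T);X)$ start. They asked whether non-uniqueness holds without the mass term (Remark 1(ii)).
- Ioku, Ruf and Terraneo [IRT] proved a similar result on a disc, for a specific nonlinearity.
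- Fujishima, Ioku, Ruf and Terraneo [FIRT] treated a wide class of exponential nonlinearities on discs. This is the most general result I know.

In all these non-uniqueness results the datum is a singular steady state, and one of the two solutions remains unbounded.

For power nonlinearities, non-uniqueness from regular data is known in Lebesgue spaces; see Haraux–Weissler [HW] and, at the Fujita exponent, Torebek [To]. For the harmonic map flow, finite-energy non-uniqueness by "reverse bubbling" is due to Bertsch, Dal Passo and van der Hout [BDH] and to Topping [Tp].

### New results

For $u_0\in H^1$, let $v\in C([0,T_{\max});H^1)$ be the standard solution of (1). Its construction is recalled in Section 2.

**Theorem 1.** *Let $u_0\in H^1(\mathbb R^2)$ and $0<T<T_{\max}$. If $u_0=0$, assume $a\ge1$. Let $x_0$ be a Lebesgue point of $u_0$ with $u_0(x_0)\neq0$, or any point if $u_0$ does not change sign. Then (1) has a continuum of distinct regular solutions $u$ on $[0,T]$, each with the following properties.*

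1. *$u$ is mild, $u\in L^\infty(0,T;H^1)$, $u_t\in L^2((0,T)\times\mathbb R^2)$, and $u-v\in C([0,T];X)$.*
2. *As $t\downarrow0$,*
$$\|\nabla(u(t)-u_0)\|_2^2\to4\pi,\qquad |\nabla(u(t)-u_0)|^2dx\rightharpoonup4\pi\delta_{x_0},\qquad E(u(t))\to E(u_0)+2\pi.$$
3. *If $u_0(x_0)>0$ or $u_0\ge0$, then $u>v$ for $t>0$.*

**Theorem 2 (sharpness).** *Let $u\in C([0,T];L^2)$ have datum $u_0\in H^1$. Then $u=v$ for small times in either of these cases:*

- *(a) $u$ is a mild solution and $\limsup_{t\downarrow0}\|\nabla(u(t)-u_0)\|_2^2<4\pi$;*
- *(b) $u$ is a regular solution and $\liminf_{t\downarrow0}\|\nabla(u(t)-u_0)\|_2^2<4\pi$.*

**Corollary 3.** *Let $f=f_m$ with any $m\in\mathbb R$, including $m=0$. Every datum in $L^1\cap H^1$ or $L^1\cap L^\infty$ has a continuum of mild solutions in $C([0,T];X)$, for some $T>0$. For $m=m_*$, so does $\varphi_*$.*

The corollary contains the main theorem of [IKNW] and answers their question. Theorem 1 also shows that the uniqueness theorem of [IJMS] fails for every datum once strong $H^1$-continuity at $t=0$ is replaced by weak continuity. We do not treat the other growth rates considered in [FIRT], or the zero datum when $a<1$.

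**Method.** We add a Moser function to $v$ at a small time $s$. We choose its amplitude by shooting between the two sides of a Payne–Sattinger potential well, and let $s\to0$. Two estimates allow passage to the limit. Lemma 5 controls the potential energy by the dissipation. Proposition 9 rules out concentration on a positive background. The second uses Suzuki's mean value inequality, in the spirit of Shafrir's sup+inf inequality [Sh].

## 2. Preliminaries

Unless indicated otherwise, constants $C$ depend only on $f,u_0,T$.

### Auxiliary functions

Fix $z_1\ge2$ so large that $z^2+a\log z$ has derivative at least $1$ and positive second derivative on $[z_1,\infty)$. Extend it to an increasing convex function $\phi\in C^2(\mathbb R)$.

Let $g=e^\phi$ on $[z_1,\infty)$. On $(-\infty,z_1]$, let $g$ be the positive part of the tangent line to $e^\phi$ at $z_1$. Put $G(z)=\int_0^zg$. Then $g$ is convex and nondecreasing, vanishes on $(-\infty,1]$, and
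$$g\le e^\phi\le g+C,\qquad |f(z)-\operatorname{sgn}(z)g(|z|)|\le C|z|,\qquad G(z)\sim\frac{g(z)}{2z}\quad(z\to\infty).\tag{2}$$
For every $\alpha>1$ we have $|f'(z)|\le C_\alpha e^{\alpha z^2}$ and $|z|g(|z|)\le C_\alpha(e^{\alpha z^2}-1)$. Given a solution $u$, we write
$$k=f(u)-g(u).$$

### Standard facts

A datum in $H^1\cap L^\infty$ has a unique regular solution that is bounded near the initial time. This solution is continuous in $H^1$, depends continuously on the datum, obeys the comparison principle, and continues as long as it stays bounded.

For a regular solution and a bounded Lipschitz function $\zeta$,
$$\frac d{dt}\int\zeta e(u)=-\int\zeta u_t^2-\int u_t\nabla u\cdot\nabla\zeta.\tag{3}$$
Since $f(z)\ge-Cz$ for $z\ge0$, nonnegative regular solutions satisfy
$$u(t)\ge e^{-C(t-t')}e^{(t-t')\Delta}u(t')\qquad(t>t').\tag{4}$$

We use the Trudinger–Moser inequality in the form of [AT]:
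$$\alpha\|\nabla w\|_2^2\le\beta<4\pi\quad\Longrightarrow\quad\int(e^{\alpha w^2}-1)\le C_\beta\,\alpha\|w\|_2^2.\tag{5}$$
It has a familiar consequence, going back to P.-L. Lions. If $\mathcal K\subset H^1$ is compact and $\alpha b<4\pi$, then
$$\sup\Big\{\int(e^{\alpha(\varphi+w)^2}-1):\ \varphi\in\mathcal K,\ \|\nabla w\|_2^2\le b,\ \|w\|_2\le1\Big\}<\infty.\tag{6}$$
Indeed, write $\varphi=\varphi_1+\varphi_2$, with $\varphi_1$ in a finite subset of $C_c^\infty$ and $\|\varphi_2\|_{H^1}$ small. Then use $(\varphi+w)^2\le(1+\delta)(\varphi_2+w)^2+C_\delta\varphi_1^2$.

By Trudinger's embedding and Poincaré's inequality, there is an absolute constant $b_0\in(0,1)$ such that, for every disc $B$,
$$\|\nabla U\|_{L^2(B)}^2\le4b_0\quad\Longrightarrow\quad\int_Be^{8(U-U_B)^2}\le C|B|,\tag{7}$$
where $U_B$ is the mean of $U$ on $B$.

Finally, let $\bar U(R)$ be the mean of $U$ over a circle of radius $R\le1/2$. Cauchy–Schwarz, in polar coordinates and in Fourier variables respectively, gives
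$$|\bar U(R)|+\|e^{R^2\Delta}U\|_\infty\le C\|U\|_{H^1}\sqrt{\log(1/R)}.\tag{8}$$

### Stability below $4\pi$

**Lemma 4.** *Suppose $\varphi_n\to u_0$ in $L^2$ and $\|\nabla(\varphi_n-u_0)\|_2^2\le b<4\pi$. Let $T<T_{\max}$. For large $n$, the standard solutions $v_n$ with data $\varphi_n$ exist on $[0,T]$, and $v_n(t)\to v(t)$ in $H^1\cap L^\infty$ for $0<t\le T$.*

*Proof of Lemma 4 and Theorem 2.* Choose $\alpha>1$ and $1<p<q\le2$ with $\alpha qb<4\pi$. Consider data $\varphi$ with $\|\varphi-u_0\|_2\le1$ and $\|\nabla(\varphi-u_0)\|_2^2\le b$. By (6), the functions
$$W_\varphi(t)=C\big(e^{\alpha(e^{t\Delta}\varphi)^2}-1\big),\qquad 0\le t\le1,$$
are uniformly bounded in $L^1\cap L^q$. If $|z|\le|e^{t\Delta}\varphi|+1$, then
$$|f(z)|\le C|z|+W_\varphi,\qquad |f'(z)|\le C+W_\varphi.$$
The operator $e^{t\Delta}:L^p+L^2\to H^1\cap L^\infty$ has norm at most $Ct^{-1/p}$ for $t\le1$. Hence
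$$w\mapsto\int_0^te^{(t-t')\Delta}f(e^{t'\Delta}\varphi+w(t'))\,dt'$$
is a contraction of the unit ball of $C([0,T_1];H^1\cap L^\infty)$, with $T_1>0$ independent of $\varphi$. Its fixed point gives the standard solution $e^{t\Delta}\varphi+w$, which is regular. In particular,
$$\|v(t)-e^{t\Delta}u_0\|_\infty\to0\qquad(t\downarrow0).\tag{9}$$

In case (a) of Theorem 2, (6) bounds $f(u(t))$ in $L^p+L^2$ for small $t$. So $u-e^{t\Delta}u_0$ lies in the contraction ball on a short interval, and $u=v$ there. This also gives uniqueness in $C([0,T];H^1)$.

In Lemma 4, $\varphi_n\to u_0$ in every $L^r$ with $2\le r<\infty$. Therefore
$$(C+W_{\varphi_n}+W_{u_0})\,|e^{t\Delta}(\varphi_n-u_0)|\to0\quad\text{in }L^p+L^2,$$
uniformly for $t\le1$, and the fixed points converge. This proves the lemma up to time $T_1$. Continuous dependence in $H^1\cap L^\infty$ extends it to $T$.

For Theorem 2(b), apply the lemma to $\varphi_n=u(t_n)$ along a suitable sequence $t_n\downarrow0$. ∎

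### The potential energy

Put
$$\Pi(U)=\|F(U)-F(u_0)\|_1,\qquad\Theta_z(U)=\int(G(|U|)-G(z))_+.$$
By (2), the derivative of $r\mapsto F(r)-(G(|r|)-G(z))_+$ is bounded by $C_z|r|$. Thus, if $\|U-u_0\|_2\le1$,
$$|\Pi(U)-\Theta_z(U)|\le\Theta_z(u_0)+C_z\|U-u_0\|_2.\tag{10}$$
The same bound holds with $\int(F(U)-F(u_0))$ in place of $\Pi(U)$. Consequently, if $U\to u_0$ in $L^2$ and $U$ stays bounded in $H^1$, then
$$E(U)-E(u_0)=\tfrac12\|\nabla(U-u_0)\|_2^2-\Pi(U)+o(1).\tag{11}$$
Since $G(z)=o(zg(z))$, (10) also shows that in this situation
$$\Pi(U)\to0\quad\text{if }\int|U|g(|U|)\text{ stays bounded}.\tag{12}$$
By (6), this applies whenever $\|\nabla(U-u_0)\|_2^2\le b<4\pi$.

## 3. Dissipation controls the potential energy

**Lemma 5.** *Let $u$ be a regular solution on $[s,t]$ with $D^2:=\int_s^t(\|u_t\|_2^2+\|k\|_2^2)<\infty$. Put $l=t-s$. Then*
$$\int_0^l\|e^{\tau\Delta/2}g(u(t-\tau))\|_2^2\,d\tau\le C(\|\nabla u(t)\|_2^2+D^2).\tag{13}$$
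*Moreover, for each $\eta\in(0,1)$ there are $z_\eta,C_\eta$, depending only on $\eta$ and $f$, such that for $z\ge z_\eta$,*
$$\int_{u(t)>z}G(u(t))\le\eta\|\nabla u(t)\|_2^2+C_\eta D^2+8\int_{u(s)>z-1}G(u(s)).\tag{14}$$

*Proof.* For $0<\tau<l$ define
$$y(\tau)=e^{\tau\Delta}u(t-\tau),\qquad P(\tau)=e^{\tau\Delta}g(u(t-\tau)),\qquad R(\tau)=e^{\tau\Delta}k(t-\tau).$$
The equation and Jensen's inequality give
$$-\partial_\tau y=P+R,\qquad P\ge g(y)\ge0.\tag{15}$$

*Step 1: integral estimates.* Since $g(u)=u_t-k-\Delta u$, we have $P=Q+J$, where
$$Q=-\Delta e^{\tau\Delta}u(t),\qquad J=e^{\tau\Delta}(u_t-k)(t-\tau)+\Delta e^{\tau\Delta}\big(u(t)-u(t-\tau)\big).$$
The last term has $L^2_x$ norm at most $\tau^{-1}\int_{t-\tau}^t\|u_t\|_2$. Hardy's inequality therefore gives $\|J\|_{L^2_{\tau,x}}\le CD$.

For $K\ge1$, Plancherel's theorem gives $\langle Q(\tau),Q(K\tau)\rangle\ge0$ and
$$\int_0^\infty\langle Q(\tau),Q(K\tau)\rangle\,d\tau=\frac{\|\nabla u(t)\|_2^2}{1+K}.$$
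The same decomposition with $e^{\tau\Delta/2}$ and $K=1$ proves (13).

Define functions of $x$ by
$$S=\int_0^lP^2\,d\tau+K\int_0^{l/K}P(\tau)P(K\tau)\,d\tau,\qquad W=\int_0^l\big(R^2+u_t(t-\tau)^2\big)d\tau.$$
Expanding $P=Q+J$ and using Young's inequality, we get
$$\int S\le3\|\nabla u(t)\|_2^2+C_KD^2,\qquad\int W\le D^2.\tag{16}$$
The coefficient $3$ does not depend on $K$.

*Step 2: a pointwise estimate.* Put $L=3/\eta$ and $j=1+e^4L$, and fix $K>L^2e^{4+2j}$. By (2), for large $\beta$,
$$g(\beta-i/\beta)\ge e^{-2i}\beta G(\beta)\quad(i=2,j),\qquad G(\beta)\le8G(\beta-1/\beta).$$
Fix $x$ with $\beta:=u(t,x)>z$, where $z$ is large. Suppose that
$$S(x)\le LG(\beta),\qquad W(x)\le G(\beta)/K.$$
Set $\tau_\beta=1/(\beta^2G(\beta))$ and $\tau_1=\tau_\beta/L$. We claim that $l\le K\tau_\beta$.

Suppose not. At the point $x$, Cauchy–Schwarz gives $\int_0^{\tau_1}P\le1/\beta$ and $\int_0^{K\tau_1}|R|\le1/\beta$. By (15), on $(0,\tau_1]$ we have $y\ge\beta-2/\beta$, and hence $P\ge e^{-4}\beta G(\beta)$. The second term of $S$ then yields
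$$\int_0^{K\tau_1}P\le e^4L/\beta.$$
It follows that $y\ge\beta-j/\beta$ on all of $(0,K\tau_1]$. Using (15) again,
$$\int_0^{K\tau_1}P\ge K\tau_1e^{-2j}\beta G(\beta)=\frac{Ke^{-2j}}{L\beta}.$$
The last two displays contradict the choice of $K$. This proves the claim.

For almost every such $x$, we therefore have $|u(t,x)-u(s,x)|\le\sqrt{lW(x)}\le1/\beta$. So, almost everywhere on $\{u(t)>z\}$,
$$G(u(t))\le S/L+KW+8G(u(s))\mathbf 1_{u(s)>z-1}.$$
Integrating and using (16) proves (14). ∎

**Corollary 6.** *Let $u\ge v$ be a regular solution on $[s,t]\subset[0,\delta]$, where $\delta\le\min(1,T)$. Suppose $u(s)\in H^1$ and $\|u-u_0\|_2\le\delta$ on $[s,t]$. Then $\|k\|_2\le C$ on $[s,t]$, and*
$$\Pi(u(t))\le\eta\|\nabla u(t)\|_2^2+C_\eta\int_s^t\|u_t\|_2^2+16\,\Pi(u(s))+\omega_\eta(\delta).$$
*Here $\omega_\eta$ is independent of $u$, and $\omega_\eta(\delta)\to0$ as $\delta\to0$.*

*Proof.* Since $u\ge v$, we have $|k|\le C|u|+g(|v|)$. The set $v([0,T])$ is compact in $H^1$. So (6) gives $\|k\|_2\le C$, and also $\sup_{[0,T]}\Theta_z(v)\to0$ as $z\to\infty$. For large $z$,
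$$\Theta_z(u(t))\le\int_{u(t)>z}G(u(t))+\Theta_z(v(t)),\qquad\int_{u(s)>z-1}G(u(s))\le2\Theta_{z-2}(u(s)).$$
Combine these with (14) and (10), choosing first $z$ large and then $\delta$ small. ∎

## 4. An elliptic estimate at a high maximum

We use Suzuki's mean value inequality [Su]; see also [Co, Lemma 6.1]. If $V\in C^2$ satisfies $-\Delta V\le\kappa e^V$ near $\overline{B_r}$, with $\kappa>0$, and $N(r):=\frac\kappa{8\pi}\int_{B_r}e^V<1$, then
$$V(0)\le\frac1{2\pi r}\int_{\partial B_r}V-2\log(1-N(r)).$$
By Jensen's inequality, this gives $\big((1-N)^{-1}\big)'\ge\kappa e^{V(0)}r/4$ as long as $N<1$. Hence, whether or not $N(r)<1$,
$$\int_{B_r}e^V\ge\frac{8\pi}\kappa\Big(1-\frac8{\kappa e^{V(0)}r^2}\Big).\tag{17}$$

**Lemma 7.** *There are $\gamma_0,C$, depending only on $f$, with the following property. Let $U\in H^2(\mathbb R^2)$ satisfy*
$$-\Delta U=g(U)+h,\qquad\gamma:=\max U=U(\xi)\ge\gamma_0,\qquad\|h\|_2\le e^{\gamma^2/4}.$$
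*Then, for $e^{-\gamma^2/4}\le R\le1/2$,*
$$\int_{B_R(\xi)}g(U)\ge\frac{4\pi}\gamma(1-C\gamma^{-2}),\tag{18}$$
$$e^{R^2\Delta}U(\xi)\le\frac{\log R^{-2}-(1+a)\log\gamma+C}\gamma+CR\|h\|_2,\tag{19}$$
$$\|\nabla U\|_{L^2(B_R(\xi))}\ge\sqrt{4\pi}-C(1+\|U\|_{H^1})\frac{\sqrt{\log(1/R)}}\gamma.\tag{20}$$

*Proof.* Take $\xi=0$. Put $\mu=(\gamma g(\gamma))^{-1/2}$ and $\rho=\gamma\mu$. Then $\rho\le R$ and
$$\log\mu^{-2}=\gamma^2+(1+a)\log\gamma.$$
Let $\psi\in H_0^1(B_{2\rho})$ solve $-\Delta\psi=h$. Then $\|\psi\|_\infty\le C\rho\|h\|_2\le\gamma^{-3}$. The function $Z=U-\psi$ solves $-\Delta Z=g(U)$, so it is $C^2$.

Set $V=\phi(Z)$. We have $|V-\phi(U)|\le C\gamma^{-2}$, and convexity of $\phi$ gives
$$-\Delta V\le\phi'(Z)g(U)\le\kappa e^V,\qquad\kappa=2\gamma(1+C\gamma^{-2}).$$
Also $\kappa e^{V(0)}\ge\mu^{-2}$. From (17) and $g\ge e^\phi-C$ we obtain
$$M(r):=\int_{B_r}g(U)\ge\frac{4\pi}\gamma\Big(1-C\gamma^{-2}-\frac{8\mu^2}{r^2}\Big)$$
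for $r\le\rho$. Since $M$ is nondecreasing and $\mu^2/\rho^2=\gamma^{-2}$, this holds for all $r>0$ after increasing $C$. This proves (18).

Next,
$$\gamma-e^{R^2\Delta}U(0)=\int_0^{R^2}e^{\tau\Delta}(g(U)+h)(0)\,d\tau.$$
The contribution of $h$ is at most $CR\|h\|_2$ in absolute value. The contribution of $g(U)$ equals
$$\int_0^\infty\frac{M(r)}{2\pi r}e^{-r^2/4R^2}dr\ge\frac2\gamma\int_\mu^R\Big(1-\frac C{\gamma^2}-\frac{8\mu^2}{r^2}-\frac{r^2}{4R^2}\Big)\frac{dr}r\ge\frac{\log(R^2/\mu^2)-C}\gamma.$$
This proves (19).

Finally, $-\Delta Z\le g(\gamma)$ implies $\bar U(\mu)\ge\gamma-\mu^2g(\gamma)/4-2\gamma^{-3}\ge\gamma-1$. By Cauchy–Schwarz,
$$\bar U(\mu)-\bar U(R)\le\|\nabla U\|_{L^2(B_R)}\sqrt{\frac{\log(R/\mu)}{2\pi}}\le\|\nabla U\|_{L^2(B_R)}\frac{\gamma+1}{\sqrt{4\pi}}.$$
Together with (8), this gives (20). ∎

## 5. Trapped solutions

Translate so that $x_0=0$. We use parameters $\varepsilon\in(0,1)$ and $\theta_0\le\min(T,1/4)$, and put
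$$E_*=E(u_0)+2\pi-\varepsilon,\qquad\lambda_1=\sqrt{4\pi+\varepsilon}.$$
For $0<s<\theta_0$, take the Moser function
$$\psi_s(x)=\sqrt{s/2\pi}\,\min\{1/s,\ \log_+(\sqrt s/|x|)\}.$$
It vanishes outside $B_{\sqrt s}$, and satisfies $\|\nabla\psi_s\|_2=1$ and $\|\psi_s\|_2\le Cs$.

For $0\le\lambda\le\lambda_1$, let $u_{s,\lambda}$ be the standard solution starting at time $s$ from
$$v(s)+\lambda\psi_s\in H^1\cap L^\infty.$$
By comparison, $u_{s,\lambda}\ge v$. We call it **trapped on $[s,t_1]$** if $t_1\le\theta_0$, it exists on $[s,t_1]$, and its energy is at least $E_*$ there.

We have $\psi_s=(2\pi s)^{-1/2}$ on a disc of area $\pi se^{-2/s}$. Also $\|v(s)\|_\infty=o(s^{-1/2})$ by (8) and (9), and $F(z)\ge-Cz^2$. Hence $E(v(s)+\lambda\psi_s)\to-\infty$ if $s\to0$ and $\liminf\lambda^2>4\pi$. By (11), any sequence of trapped solutions $u_n$ with starting times $s_n\to0$ therefore satisfies
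$$\limsup E(u_n(s_n))\le E(u_0)+2\pi.\tag{21}$$

Write $\nu_t=|\nabla(u(t)-u_0)|^2dx$.

**Proposition 8.** *There is $A\ge1$ with the following property. For every $\eta\in(0,1)$ there is $\varepsilon>0$ such that, for all sufficiently small $\theta_0$, every solution trapped on $[s,t_1]$ satisfies, for $t,t'\in[s,t_1]$:*

- **(T1)** $\|u(t)\|_{H^1}\le A$, $\|k(t)\|_2\le A$, *and* $\int_s^{t_1}\|u_t\|_2^2\le2\varepsilon$;
- **(T2)** $\nu_t(\mathbb R^2)\le4\pi+\eta$ *and* $\nu_t(B_{2\sqrt t})\ge4\pi-\eta$;
- **(T3)** $\nu_{t'}(B_{2r}(x))\ge\nu_t(B_r(x))-\eta$ *for all $x$, whenever* $\eta|t-t'|^{1/2}\le r\le\sqrt{\theta_0}$.

*Moreover, $\|u(t)-u_0\|_2\to0$ uniformly as $\theta_0\to0$.*

*Proof.* Here $o(1)$ refers to $\theta_0\to0$ with the other constants fixed. By (11),
$$E_*\le E(u(s))=E(u_0)+\lambda^2/2-\Pi(u(s))+o(1).$$
For small $\theta_0$, this gives
$$\lambda^2\ge4\pi-3\varepsilon,\qquad\Pi(u(s))\le2\varepsilon,\qquad E(u(s))\le E(u_0)+2\pi+\varepsilon.$$
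By (3), the dissipation is at most $2\varepsilon$. Hence $\|u(t)-u_0\|_2=o(1)$.

Apply Corollary 6 with a parameter $\eta'\le1/4$, and take $\varepsilon$ so small that $(2C_{\eta'}+32)\varepsilon\le\eta'$. For small $\theta_0$ we get $\|k(t)\|_2\le C$ and
$$\Pi(u(t))\le\eta'\|\nabla u(t)\|_2^2+2\eta'.$$
The energy bound gives
$$\tfrac12\|\nabla u(t)\|_2^2\le\tfrac12\|\nabla u_0\|_2^2+2\pi+1+\Pi(u(t)).$$
These two inequalities prove (T1), with $A$ independent of $\eta'$. They also give $\Pi(u(t))\le C\eta'$. By (11), $\nu_t(\mathbb R^2)\le4\pi+C\eta'+o(1)$.

Now use (3) with $0\le\zeta\le1$ equal to $1$ on $B_r(x)$, vanishing outside $B_{2r}(x)$, and satisfying $|\nabla\zeta|\le1/r$. Since $\sup_x\|\nabla u_0\|_{L^2(B_{2\sqrt{\theta_0}}(x))}=o(1)$, we obtain
$$\Big|\int\zeta\,d\nu_t-\int\zeta\,d\nu_{t'}\Big|\le C\eta'+C\sqrt\varepsilon/\eta+o(1).$$
Choose $\eta'$, then $\varepsilon$, then $\theta_0$ small. This proves the first part of (T2), and (T3) with $\eta/2$ as the error. The second part of (T2) follows by comparing the times $s$ and $t$, with $r=\sqrt t$ and $x=0$, because $\nu_s(B_{\sqrt s})=\lambda^2+o(1)$. ∎

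## 6. No concentration on a positive background

We now fix $\eta$ small, depending only on $A,b_0,f$, as required in the next proof. We then fix $\varepsilon$ from Proposition 8. We take $\theta_0$ so small that, in addition, $\|\nabla u_0\|_{L^2(B)}\le\eta$ for every disc $B$ of radius at most $2\sqrt{\theta_0}$.

**Proposition 9.** *Let $c,\delta>0$, and let $u$ be trapped on $[s,t_1]$ with $t_1-2\delta\ge s$. Suppose that*
$$u(t,x)\ge c\qquad\text{for }t_1-2\delta\le t\le t_1,\quad|x|\le4\sqrt t.$$
*Then $\|u(t_1)\|_\infty\le C(c,\delta)$, independently of $s,\lambda,t_1$.*

*Proof.* **Step 1: reduction.** It suffices to find $r=r(c,\delta)\in(0,\sqrt{\theta_0}]$ such that
$$\nu_t(B_r(x))<b_0\qquad\text{for all }x\in\mathbb R^2,\quad t\in[t_1-\delta,t_1].$$
Indeed, (7), (T1) and $f(z)^2\le Ce^{4z^2}$ then bound $\|f(u(t))\|_{L^2(B_r(x))}$ uniformly. For $\tau\le1$,
$$\|e^{\tau\Delta}\varphi\|_\infty\le C_r\tau^{-1/2}\sup_x\|\varphi\|_{L^2(B_r(x))}.$$
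Duhamel's formula on $[t_1-\delta,t_1]$ then gives the conclusion.

So let $\sigma_0=\sigma_0(c,\delta)$ be large, and suppose that for some such $t$ and $x$,
$$\nu_t(B_r(x))\ge b_0,\qquad r=\eta e^{-\sigma_1/2},\qquad\sigma_1>\sigma_0.$$
We must bound $\sigma_1$ in terms of $c$ and $\delta$. Below, $C$ is independent of $\eta,c,\delta$. The symbol $o(1)$ refers to $\sigma\to\infty$, uniformly once $\eta,c,\delta$ are fixed.

**Step 2: backward averages.** For $\sigma\in[\sigma_0,\sigma_1]$, put
$$\tau=e^{-\sigma},\qquad U=u(t-\tau),\qquad h=(k-u_t)(t-\tau),$$
so that $-\Delta U=g(U)+h$. Define
$$y(\sigma)=e^{\tau\Delta}U(x),\qquad m(\sigma)=\tau e^{\tau\Delta}g(U)(x),\qquad d(\sigma)=\sqrt\tau\,\|h\|_2.$$

By (T2), $B_r(x)$ meets $B_{2\sqrt t}$. Since $t\ge\delta$, we have $B_{\sqrt\delta}(x)\subset B_{4\sqrt{t-\tau}}$ if $\sigma_0$ is large. So $U\ge c$ on $B_{\sqrt\delta}(x)$. Using (T1), (8) and (15), we get
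$$c/2\le y(\sigma)\le C\sqrt\sigma,\qquad y'(\sigma)\ge m(\sigma)-Ce^{-\sigma/2}.\tag{22}$$
By (T3),
$$\nu_{t-\tau}(B_{2\eta\sqrt\tau}(x))\ge b_0/2.\tag{23}$$

Call $\sigma$ *good* if $m(\sigma)\le\eta\sigma^{-1/2}$ and $d(\sigma)\le\sigma^{-1/2}$. Since $m\le C\sqrt\tau\,\|e^{\tau\Delta/2}g(U)\|_2$, (13) and (T1) give $\int(m^2+d^2)\,d\sigma\le C$. Therefore
$$\int_{\{\sigma\text{ not good}\}}\frac{d\sigma}\sigma\le C\eta^{-2}.\tag{24}$$

**Step 3: at a good $\sigma$, the maximum is high and close to $x$.** Write $\gamma=\max U=U(\xi)$. On $B=B_{\sqrt\tau}(x)$, decompose $U=H+Z$, with $H$ harmonic and $Z\in H_0^1(B)$. Then $H\ge0$, so $Z\le\gamma$. Both gradients have $L^2(B)$ norm at most $A$.

Since $|\nabla H|^2$ is subharmonic, $\|\nabla H\|_{L^2(B_{2\eta\sqrt\tau}(x))}\le2\eta A$. For small $\eta$, (23) now yields
$$b_0/4\le\int_B|\nabla Z|^2=\int_B(g(U)+h)Z\le C\gamma m+Cd.$$
Since $\sigma$ is good and large, it follows that
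$$\gamma\ge\frac{\sqrt\sigma}{C\eta}.$$
In particular $\gamma^2\ge4\sigma$ for small $\eta$. So Lemma 7 applies for $\eta\sqrt\tau\le R\le2\sqrt\tau$.

By (20) with $R=\eta\sqrt\tau$,
$$\nu_{t-\tau}(B_{\eta\sqrt\tau}(\xi))\ge4\pi-C\eta.$$
The total mass is at most $4\pi+\eta$. For small $\eta$, this disc must therefore meet the disc in (23). Hence $|\xi-x|\le3\eta\sqrt\tau$.

**Step 4: a differential inequality.** At a good $\sigma$, (18) with $R=\eta\sqrt\tau$ gives
$$m\ge e^{-4\eta^2}(1-C\gamma^{-2})/\gamma\ge(1-\eta)/\gamma.\tag{25}$$
The heat kernel $\Gamma$ satisfies, for all $x'$,
$$\Gamma_\tau(x-x')\le(1+\eta)e^{|x-\xi|^2/(4\eta\tau)}\Gamma_{(1+\eta)\tau}(\xi-x')\le e^{4\eta}\Gamma_{(1+\eta)\tau}(\xi-x').$$
Apply this to $U_+$. The function $U_-$ is bounded in $L^2$ and vanishes on $B_{\sqrt\delta}(x)$, so its contribution is $o(1)$. By (19),
$$y\le e^{4\eta}e^{(1+\eta)\tau\Delta}U(\xi)+o(1)\le e^{4\eta}\frac\sigma\gamma+o(1).$$
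Since $y\ge c/2$, the error is at most $\eta y$ when $\sigma_0$ is large. With (25), this gives
$$m\ge(1-\eta)^2e^{-4\eta}\frac y\sigma\ge\frac23\,\frac y\sigma$$
at every good $\sigma$. At all other $\sigma$ we still have $m\ge0$.

Integrate $y'/y$, using (22) and (24). We obtain
$$\tfrac23\log\sigma_1-C(c,\delta,\eta)\le\log y(\sigma_1)\le\tfrac12\log\sigma_1+C.$$
This bounds $\sigma_1$. ∎

## 7. Proof of Theorem 1

Assumption (F) is invariant under $f\mapsto-f(-\,\cdot)$. We may therefore assume that $u_0(0)>0$ at the Lebesgue point $0$, or that $u_0\ge0$.

If $u_0\ne0$, then for small $\theta_0$,
$$v(t,x)>0\qquad\text{for }0<t\le\theta_0,\quad|x|\le4\sqrt t.\tag{26}$$
At a Lebesgue point, this follows from (9) and the convergence of $e^{t\Delta}u_0$ in parabolic regions. For $u_0\ge0$, approximation by $\min(u_0,n)$ and Lemma 4 give $v\ge0$, and then (4) applies.

By (11) and (12), there is a small $\delta_0>0$ such that
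$$\|U-u_0\|_2\le\delta_0,\quad\|\nabla(U-u_0)\|_2^2=4\pi-\varepsilon\quad\Longrightarrow\quad E(U)>E_*.\tag{27}$$
Decrease $\theta_0$ so that all trapped solutions satisfy $\|u-u_0\|_2<\delta_0/2$.

### Step 1: shooting

*For $0<s<\theta\le\theta_0$, there is a solution trapped on $[s,\theta]$ with*
$$E(u(\theta))=E_*,\qquad\|\nabla(u(\theta)-u_0)\|_2^2\le4\pi-\varepsilon.\tag{28}$$

Let $\Lambda_-$ be the set of $\lambda\in[0,\lambda_1]$ such that $u=u_{s,\lambda}$ exists up to some time $t\in[s,\theta]$ with
$$\sup_{[s,t]}\|u-u_0\|_2<\delta_0,\qquad E(u(t))<E_*,\qquad\|\nabla(u(t)-u_0)\|_2^2<4\pi-\varepsilon.$$
Define $\Lambda_+$ in the same way, with the last inequality reversed.

Both sets are relatively open. They are disjoint, by (27) and the monotonicity of the energy. For small $\theta_0$, taking $t=s$ shows that $0\in\Lambda_-$ and $\lambda_1\in\Lambda_+$. Therefore
$$\lambda^*=\min([0,\lambda_1]\setminus\Lambda_-)$$
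is positive and belongs to neither set. Let $u=u_{s,\lambda^*}$, with maximal time $T^*$.

We claim that $E(u(t))\ge E_*$ for $t\le\theta$, $t<T^*$. Otherwise, let $t'$ be the infimum of the times at which this fails. Either $t'=s$, or $u$ is trapped on $[s,t']$. In both cases $\|u-u_0\|_2<\delta_0$ up to a time slightly beyond $t'$. By (27), this puts $\lambda^*$ in $\Lambda_-\cup\Lambda_+$, a contradiction.

Suppose that $T^*\le\theta$. Then $u$ has a positive lower bound on
$$\{(s+T^*)/2\le t<T^*,\ |x|\le4\sqrt t\}.$$
This follows from (26) if $u_0\ne0$, and from (4) and $\lambda^*>0$ if $u_0=0$. Proposition 9 then bounds $\|u(t)\|_\infty$ as $t\uparrow T^*$, which is impossible. So $u$ is trapped on $[s,\theta]$.

For $\lambda<\lambda^*$ close to $\lambda^*$, the solution $u_{s,\lambda}$ exists on $[s,\theta]$ and stays within $L^2$-distance $\delta_0$ of $u_0$. Since $\lambda\in\Lambda_-$, (27) shows that the inequalities defining $\Lambda_-$ persist until time $\theta$. Letting $\lambda\uparrow\lambda^*$ proves (28).

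### Step 2: compactness in $L^2$

Let $u$ be trapped, and put $w=u-v$. Let $\chi_1$ be a cutoff that vanishes on $B_1$ and equals $1$ outside $B_2$. By (T2) and the smallness of $\eta$ and $\delta_0$, we have $\|\nabla(\chi_1(u-u_0))\|_2\le1$. By (6), outside $B_2$,
$$|f(u)-f(v)|\le(C+V)|w|,\qquad\text{with }\|V(t)\|_2\le C.$$

Let $R\ge2$. Take $\zeta=0$ on $B_R$ and $\zeta=1$ outside $B_{2R}$, with $|\nabla\zeta|\le1/R$. Then
$$\frac12\frac d{dt}\|\zeta w\|_2^2+\|\nabla(\zeta w)\|_2^2\le CR^{-2}+C\|\zeta w\|_2^2+C\|\zeta w\|_4^2.$$
We have $\zeta w(s)=0$ and $\|\varphi\|_4^2\le C\|\varphi\|_2\|\nabla\varphi\|_2$. Gronwall's inequality gives $\|\zeta w(t)\|_2\le C/R$. By (T1) and Rellich's theorem, the values of all trapped solutions lie in one compact subset of $L^2$.

Fix $\theta\le\theta_0$. Let $u_n$ be solutions from Step 1 with starting times $s_n\to0$, extended constantly to $[0,s_n]$. By (T1) and the Arzelà–Ascoli theorem, a subsequence converges in $C([0,\theta];L^2)$ to some $u\ge v$ with $u(0)=u_0$.

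### Step 3: a uniform lower bound

*For each $\delta>0$ there is $c>0$ such that, for large $n$,*
$$u_n(t,x)\ge c\qquad\text{for }\delta\le t\le\theta,\quad|x|\le4\sqrt t.\tag{29}$$

If $u_0\ne0$, this follows from (26). Suppose now that $u_0=0$, so that $a\ge1$ and $u_n\ge0$. By (4) and the convergence in $L^2$, it suffices to show that $u$ does not vanish identically on any interval $[0,t_0]$. Suppose that it does.

Consider any times $t_n\in(s_n,t_0]$ at which $\|\partial_tu_n(t_n)\|_2$ is bounded, and put $U_n=u_n(t_n)$. Then $U_n\to0$ in $L^2$. The equation gives
$$\int U_ng(U_n)=\|\nabla U_n\|_2^2+o(1).$$
By (T2), both sides are bounded and stay away from zero. This has three consequences:

- $\gamma_n:=\max U_n\to\infty$;
- $\liminf\|\nabla U_n\|_2^2\ge4\pi$, since otherwise (5) makes the left side tend to zero along a subsequence;
- $\Pi(U_n)\to0$, by (12).

In particular $\liminf E(U_n)\ge2\pi$.

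By (T1), such times exist in $[t_0/2,t_0]$. Comparing with (21), we get
$$\int_{s_n}^{t_0/2}\|\partial_tu_n\|_2^2\to0.$$
We can therefore choose new times $t_n$ with $\|\partial_tu_n(t_n)\|_2\to0$. For these times, $h_n=-\Delta U_n-g(U_n)\to0$ in $L^2$, and still $\gamma_n\to\infty$.

Apply (19) with $R=L/\gamma_n$, where $L$ is fixed. Since $U_n\ge0$,
$$0\le(1-a)\log\gamma_n-2\log L+C+CL\|h_n\|_2.$$
Since $a\ge1$, this is false if first $L$ and then $n$ are large. This proves (29).

### Step 4: the limit

By (29) and Proposition 9, the $u_n$ are uniformly bounded on $[\delta,\theta]\times\mathbb R^2$, for each $\delta>0$ and all large $n$. So $f(u_n)\to f(u)$ in $C([\delta,\theta];L^2)$. Duhamel's formula then gives $u_n(t)\to u(t)$ in $H^1\cap L^\infty$ for $0<t\le\theta$.

Thus $u$ is a regular solution on $[0,\theta]$. It satisfies (T1) and (T2) for $t>0$, as well as (28). By (21), $E(u(t))\le E(u_0)+2\pi$.

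By (T2), $u(t)\ne v(t)$ for all small $t>0$. Theorem 2(b) therefore gives
$$\liminf_{t\downarrow0}\|\nabla(u(t)-u_0)\|_2^2\ge4\pi.$$
Corollary 6, applied with $s=0$ and an arbitrarily small parameter, gives $\Pi(u(t))\to0$. Now (11) and the energy bound yield
$$\|\nabla(u(t)-u_0)\|_2^2\to4\pi,\qquad E(u(t))\to E(u_0)+2\pi.$$

Let $0\le\zeta\le1$ be Lipschitz and vanish near the origin. Apply (3) to $u_n$ on $[s_n,t]$ and let $n\to\infty$. This gives
$$\int\zeta e(u(t))\le\int\zeta e(u_0)+C_\zeta\sqrt t.$$
Since $\Pi(u(t))\to0$ and $u(t)\rightharpoonup u_0$ in $H^1$, it follows that $\int\zeta\,d\nu_t\to0$. This proves assertion 2.

### Step 5: continuation and distinctness

Denote the solution just constructed by $u^\theta$, and continue it beyond time $\theta$ as a standard solution. As $\theta\to0$, we have $u^\theta(\theta)\to u_0$ in $L^2$, and (28) holds with $\varepsilon$ fixed. By Lemma 4, for all small $\theta$ the solution exists on $[0,\theta+T]$, and
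$$E(u^\theta(\theta+T))<E(v(T))+\pi<E_*.\tag{30}$$

Suppose that $u^\theta=u^{\theta'}$ on $[0,T]$ for two small values $\theta<\theta'$. By (28), the energy is constant on $[\theta,\theta']$. The solution is then stationary from time $\theta$ on, which contradicts (30). So these solutions are pairwise distinct.

Assertion 3 follows from comparison and the strong maximum principle.

### Step 6: the mild formulation

The $H^1$ and dissipation bounds in assertion 1 follow from (T1). Write $f(z)=f'(0)z+\mathcal N(z)$, where $|\mathcal N(z)|\le C(z^2+|z|g(|z|))$. Multiplying the equation by $u$ gives
$$\int|u|g(|u|)\le C+C\|u_t\|_2.$$
Hence $\mathcal N(u)\in L^2(0,T;L^1)$. We may therefore let the starting time tend to $0$ in Duhamel's formula, and so $u$ is mild. Likewise,
$$u(t)-e^{t(\Delta+f'(0))}u_0=\int_0^te^{(t-t')(\Delta+f'(0))}\mathcal N(u(t'))\,dt'\ \in C([0,T];L^1).\tag{31}$$
The same holds for $v$, by (6). Thus $u-v\in C([0,T];L^1)$. Interpolation with the $H^1$ bound gives $u-v\in C([0,T];X)$. This completes the proof of Theorem 1. ∎

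### Proof of Corollary 3

If $u_0\in L^1\cap H^1$, then (31) and interpolation show that the solutions of Theorem 1 belong to $C([0,T];X)$.

A datum in $L^1\cap L^\infty$ has a mild solution in $C([0,T];X)$ that is bounded for positive times. For $m=m_*$, so does $\varphi_*$, by [IKNW, Theorems 1.1 and 3.1]. At any small time $t_0>0$, this solution lies in $L^1\cap H^1$. Follow it up to $t_0$, and continue with any of the solutions of Theorem 1. By the semigroup property, each concatenation is a mild solution. ∎
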